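\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hy}{\hat y}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Root}[2]{{\sf r}(#1,#2)}
\newcommand{\Weight}[2]{{\sf w}(#1,#2)}
\newcommand{\wo}{w_\circ}
\newcommand{\Q}{\mathrm{Q}}
\DeclareMathOperator{\CT}{CT}

\title[Acyclic cluster algebras and the Shapovalov form]{A uniform formula for the Laurent coefficients of acyclic cluster algebras}
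\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brodsky and Stump proposed to describe finite type cluster variables by root system data, and singled out the coefficients of the $F$-polynomials as the missing step.
We show that each coefficient is the squared length of one explicit vector in a fundamental representation, read off from the root and weight functions of the subword complex.
This holds in all finite types and for all initial seeds, including cyclic ones.
It follows from a theorem on acyclic skew-symmetrizable cluster algebras of arbitrary type: in both directions, the change of coordinates between an acyclic seed and any other seed has Shapovalov norms as its coefficients.
We obtain a closed formula for every cluster monomial, and a formula for every wall function of the scattering diagram.
\end{abstract}

\maketitle

\section{Introduction}

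Let $A=(a_{ij})$ be a generalized Cartan matrix of size~$n$, with $d_ia_{ij}=d_ja_{ji}$ for positive integers~$d_i$.
Let $\g\supseteq\h$ be its real Kac--Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$, so that $\pair{\alpha_j}{\alpha_i^\vee}=a_{ij}$.
Fix fundamental weights $\omega_i$, and set
\[
  L=\bigoplus\ZZ\alpha_i,\qquad L^+=\bigoplus\NN\alpha_i,\qquad P=\bigoplus\ZZ\omega_i,
\]
where $\NN=\{0,1,\dots\}$.
The Coxeter element $c=s_1\cdots s_n$ of the Weyl group~$W$ determines an exchange matrix $B=(b_{ij})$ with zero diagonal by
\[
  b_{ij}=-a_{ij}\quad(i<j),\qquad b_{ij}=a_{ij}\quad(i>j).
\]
Up to renumbering, all acyclic skew-symmetrizable matrices are of this form.
We write $\mathcal A(c)$ for the cluster algebra of~$B$ with initial cluster $x_1,\dots,x_n$ and principal coefficients $y_1,\dots,y_n$, see~\cite{FZ07}.

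Exponents of~$x$ are taken in~$P$ and exponents of~$y$ in~$L$.
We regard~$B$ as the map $L\to P$ with $B\alpha_j=\sum_ib_{ij}\omega_i$, and put $\hy^\gamma=y^\gamma x^{B\gamma}$.
A cluster monomial then equals $x^gF_g(\hy)$, where $g\in P$ is its \emph{$g$-vector} and $F_g$ its \emph{$F$-polynomial}.

For a seed~$t$ we denote the cluster by $u_1,\dots,u_n$, the exchange matrix by $(b^t_{ij})$, the $g$-vectors by $g_1,\dots,g_n$ and the \emph{$c$-vectors} by $\beta_1,\dots,\beta_n$.
We also put
\[
  \hy_{t,j}=y^{\beta_j}\prod_iu_i^{b^t_{ij}}.
\]
By~\cite{NZ,ST}, the $g_i$ form a basis of~$P$, the $\beta_i$ are real roots forming a basis of~$L$, and
\begin{equation}\label{eq:duality}
  \pair{g_i}{\beta_j^\vee}=\delta_{ij},\qquad b^t_{ij}=\pair{B\beta_j}{\beta_i^\vee}.
\end{equation}
In particular, the $\beta_i^\vee$ form a basis of the coroot lattice.

\medskip

For finite~$W$, S.~B.~Brodsky and C.~Stump~\cite{BS} asked for a construction of the cluster variables from the root system that avoids the mutation recursion.
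They expressed the $c$- and $g$-vectors through subword complexes, and conjectured which monomials occur in the $F$-polynomials.
Their conjecture on Newton polytopes was proved by D.~Jahn, R.~L\"owe and C.~Stump~\cite{JLS}, building on work that includes~\cite{BCDMTY}.
Their conjecture on lattice points follows in simply-laced types from work of J.~Fei~\cite{Fei}.
For the coefficients, the step that would complete the program, no formula is proposed in~\cite{BS}.

\smallskip
\begin{center}
  \emph{We show that every such coefficient is the Shapovalov norm of a single\\ monomial in root vectors, applied to an extremal weight vector.}
\end{center}
\smallskip

The result is not restricted to finite type.
More precisely, we prove the following.
\begin{enumerate}
  \item For every acyclic~$B$ and every seed~$t$, Theorem~\ref{thm:main} expands the initial cluster monomials in~$t$, and the cluster monomials of~$t$ in the initial seed.
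  The formulas use the $c$-vectors of~$t$, but no mutation sequence leading to~$t$.
  \item Theorem~\ref{thm:scattering} describes the whole scattering diagram in the same terms, including the walls outside the cluster complex.
  \item In finite type, Theorem~\ref{thm:subword} gives the $F$-polynomial of every cluster variable with respect to every seed in terms of the subword complex.
  As a consequence, all these Newton polytopes are Coxeter matroid polytopes, and the $F$-polynomials have a zero-free region cut out by the roots (Corollary~\ref{cor:finite}).
\end{enumerate}

The next two remarks compare these statements with the literature.

\begin{remark}
  The closest earlier result is due to S.-W.~Yang and A.~Zelevinsky~\cite{YZ}.
  They write the $F$-polynomials of finite type with respect to an \emph{acyclic} seed as generalized minors.
  This is essentially the case $I=\{1,\dots,n\}$ of Theorem~\ref{thm:subword}.
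  Still for the acyclic initial seed, D.~Rupel, S.~Stella and H.~Williams extended the description by minors to preprojective and postinjective cluster variables in all types~\cite{RSW1}, and to all cluster monomials in affine types~\cite{RSW2}.
  Like~\cite{YZ}, we match the exchange relations at sinks with a determinantal identity of S.~Fomin and A.~Zelevinsky~\cite[Theorem~1.17]{FZ99}.
  The new point is that this one family of relations, together with a support condition, determines the expansions in \emph{all} seeds.
\end{remark}

\begin{remark}
  The coefficients are also known to be weighted counts of broken lines~\cite{GHKK} and, for skew-symmetric~$B$, Euler characteristics of quiver Grassmannians~\cite{CC,DWZ}.
  Factoring a group element along a linear form is the basic mechanism of scattering diagrams~\cite{KS}.
  Our factorization~\eqref{eq:factorization} is the counterpart in the Kac--Moody group of the Harder--Narasimhan factorization used by M.~Reineke~\cite{Rei} and T.~Bridgeland~\cite{Bri}.
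  They pass from the Hall algebra to cluster transformations by an integration map, whereas we use the Shapovalov form.
\end{remark}

We close the introduction with a small example, to which we return below.

\begin{example}\label{ex:A2}
  In type $A_2$, consider the seed with cluster
  \[
    u_1=\frac{x_2+y_1}{x_1},\qquad u_2=\frac{x_1y_1y_2+x_2+y_1}{x_1x_2}.
  \]
  Here $\beta_1=\alpha_2$ and $\beta_2=-\alpha_1-\alpha_2$, while $\hy_{t,1}=y_2/u_2$ and $\hy_{t,2}=u_1/(y_1y_2)$.
  Solving for~$x_1$ gives
  \[
    x_1=u_2^{-1}\big(1+\hy_{t,2}^{-1}+\hy_{t,1}^{-1}\hy_{t,2}^{-1}\big).
  \]
  The three terms match the three weights $\omega_1$, $\omega_1+\beta_2$ and $\omega_1+\beta_2+\beta_1$ of the standard representation of $\mathfrak{sl}_3$.
\end{example}

\section{Definitions and main results}

We refer to~\cite{Kac} for background on~$\g$.
Let $\dagger$ be the anti-involution of~$\g$ that fixes~$\h$ and exchanges $e_i$ and~$f_i$.
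For $\lambda\in P$, let $V(\lambda)$ be the irreducible module with highest weight vector~$v_\lambda$.
It carries a unique symmetric bilinear form with $(v_\lambda,v_\lambda)=1$ and $(Xv,v')=(v,X^\dagger v')$ for $X\in\g$, the \emph{Shapovalov form}.
We write $\|v\|^2=(v,v)$.
The form is positive definite for dominant~$\lambda$ \cite[Theorem~11.7]{Kac}, and may be indefinite otherwise.

For a real root~$\beta$, a \emph{root vector} is an element $e_\beta\in\g_\beta$ with $[e_\beta,e_\beta^\dagger]=\beta^\vee$.
It exists and is unique up to sign.
We write $e_\beta^{(m)}=e_\beta^m/m!$.

The \emph{Euler form} $\chi$ is the bilinear form on~$L$ for which $\chi(\alpha_i,\alpha_j)$ equals $d_ia_{ij}$ if $i<j$, equals $d_i$ if $i=j$, and vanishes if $i>j$.
For a real root~$\beta$ and $\gamma\in L$ we have $\chi(\beta,\beta)>0$ and
\begin{equation}\label{eq:euler}
  \pair{\gamma}{\beta^\vee}=\frac{\chi(\gamma,\beta)+\chi(\beta,\gamma)}{\chi(\beta,\beta)},\qquad
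  \pair{B\gamma}{\beta^\vee}=\frac{\chi(\gamma,\beta)-\chi(\beta,\gamma)}{\chi(\beta,\beta)}.
\end{equation}
Call a numbering of the $c$-vectors of a seed \emph{sorted} if $\chi(\beta_j,\beta_i)=0$ for all $i<j$.
By~\eqref{eq:duality} and~\eqref{eq:euler}, this is equivalent to
\begin{equation}\label{eq:sorted}
  b^t_{ij}=-\pair{\beta_j}{\beta_i^\vee}\quad(i<j),\qquad b^t_{ij}=\pair{\beta_j}{\beta_i^\vee}\quad(i>j).
\end{equation}
D.~Speyer and H.~Thomas realize the $c$-vectors as the classes of an exceptional sequence, for a hereditary category with Euler form~$\chi$.
We need only the following numerical part of their result.

\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{ST}}]\label{thm:ST}
  Every seed of $\mathcal A(c)$ has a sorted numbering in which the positive $c$-vectors precede the negative ones.
  Distinct $c$-vectors $\beta,\gamma$ of a seed that have the same sign satisfy $\pair{\gamma}{\beta^\vee}\le0$.
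  \qed
\end{theorem}

For a seed~$t$ with a sorted numbering, $\lambda\in P$ and $m\in\NN^n$, define
\[
  N^t_\lambda(m)=\big\|\,e_{\beta_1}^{(m_1)}e_{\beta_2}^{(m_2)}\cdots e_{\beta_n}^{(m_n)}\,v_\lambda\big\|^2,
  \qquad \gamma(m)=-\sum_im_i\beta_i .
\]
The number $N^t_\lambda(m)$ does not depend on the signs of the root vectors, and it vanishes unless $\gamma(m)\in L^+$.
By the Poincar\'e--Birkhoff--Witt theorem, it is a polynomial in~$\lambda$.

\begin{theorem}\label{thm:main}
  Let $t$ be any seed of $\mathcal A(c)$, with a sorted numbering.
  \begin{enumerate}
    \item\label{it:forward} For dominant $\lambda\in P$, the Laurent expansion of $x^\lambda$ in the seed~$t$ is
    \[
      x^\lambda=\prod_iu_i^{\pair{\lambda}{\beta_i^\vee}}\ \sum_{m\in\NN^n}N^t_\lambda(m)\ \hy_{t,1}^{-m_1}\cdots\hy_{t,n}^{-m_n}.
    \]
    \item\label{it:backward} The cluster monomial of~$t$ with $g$-vector~$g$ has the $F$-polynomial
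    \[
      F_g(y)=\sum_{m\in\NN^n}N^t_{-g-B\gamma(m)}(m)\ y^{\gamma(m)}.
    \]
  \end{enumerate}
\end{theorem}

Since the $\beta_i$ are linearly independent, no two terms in these sums involve the same monomial.
The coefficients in~\eqref{it:forward} are visibly nonnegative.
The weights in~\eqref{it:backward} need not be dominant, so that formula does not exhibit positivity.

\begin{example}
  In Example~\ref{ex:A2}, the nonzero vectors for $\lambda=\omega_1$ are $v_\lambda$, $e_{\beta_2}v_\lambda$ and $e_{\beta_1}e_{\beta_2}v_\lambda$, each of length one.

  Next let $a_{12}=a_{21}=-2$, and mutate at~$1$ and then at~$2$.
  The sorted $c$-vectors are $\beta_1=3\alpha_1+2\alpha_2$ and $\beta_2=-2\alpha_1-\alpha_2$.
  The variable created last has $g=-2\omega_1+3\omega_2$ and $F_g=1+2y_1+y_1^2+y_1^2y_2$.
  The monomial $y_1$ corresponds to $m=(1,2)$ and to $\lambda=-g-B\alpha_1=2\omega_1-\omega_2$.
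  Indeed, $e_{\beta_1}e_{\beta_2}^{(2)}v_\lambda=\pm f_1v_\lambda$ has $\|f_1v_\lambda\|^2=2$.
\end{example}

We turn to the cluster scattering diagram of M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich~\cite{GHKK}, in the conventions of N.~Reading~\cite[Section~2]{Rea}.
For $\theta\in\RR\otimes P$ and $\gamma=\sum\gamma_i\alpha_i$, put
\[
  \theta(\gamma)=\Big\langle\theta,\sum_i\gamma_id_i\alpha_i^\vee\Big\rangle .
\]
We call~$\theta$ \emph{generic} if it vanishes on no nonzero element of~$L$.
For primitive $\gamma\in L^+$, let $\gamma^\vee$ be the primitive vector of the coroot lattice on the ray through $\sum\gamma_id_i\alpha_i^\vee$.
Note that $\pair{B\gamma}{\gamma^\vee}=0$.

We use the following two properties of the diagram, see \cite[Theorems~1.12, 2.13, 3.5 and~4.9]{GHKK}.
\begin{itemize}
  \item[(S1)] Each wall is a rational cone in a hyperplane $\gamma^\perp$ with $\gamma\in L^+$ primitive, and carries a function $f\in1+\hy^\gamma\RR[[\hy^\gamma]]$.
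  Crossing it from $\theta(\gamma)>0$ to $\theta(\gamma)<0$ acts on $\RR[x^{\pm1}][[y]]$ by fixing~$y$ and sending $x^\lambda$ to $x^\lambda f^{\pair{\lambda}{\gamma^\vee}}$.
  Only finitely many walls contribute up to any given degree in~$y$.
  The composition of these automorphisms along a path depends only on its endpoints.
  \item[(S2)] The open cone $C_t$ spanned by the $g$-vectors of a seed~$t$ meets no wall.
  The composition along a path from~$C_t$ to the dominant chamber sends $x^{g_i}$ to~$u_i$.
\end{itemize}
Let $\Phi_\theta$ denote the composition along a path from the dominant chamber to~$\theta$.

Let $\widehat N^-=\exp\big(\prod_{\gamma>0}\g_{-\gamma}\big)$.
This group acts on the product of the weight spaces of $V(\lambda)$, and for $a\in\widehat N^-$ we define
\[
  D_\lambda(a)=\sum_{\gamma\in L^+}\big\|(av_\lambda)_{\lambda-\gamma}\big\|^2\,y^\gamma\ \in\ \RR[[y]].
\]
For any~$\theta$, the spaces $\g_{-\gamma}$ with $\theta(\gamma)<0$, with $\theta(\gamma)=0$ and with $\theta(\gamma)>0$ give three complementary subalgebras.
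Solving degree by degree, we get a unique factorization
\begin{equation}\label{eq:factorization}
  \exp(f_n)\cdots\exp(f_1)=a_\theta^{-1}\,w_\theta\,b_\theta
\end{equation}
with $a_\theta$, $w_\theta$ and $b_\theta$ in the three corresponding subgroups.

\begin{theorem}\label{thm:scattering}
  Let $\lambda\in P$.
  \begin{enumerate}
    \item For generic~$\theta$ we have $\Phi_\theta(x^\lambda)=x^\lambda\,D_\lambda(a_\theta)(\hy)$.
    \item Let $\gamma\in L^+$ be primitive, and suppose that the kernel of~$\theta$ on~$L$ is $\ZZ\gamma$.
    Then the product $f_\theta$ of the functions on the walls through~$\theta$ satisfies
    \[
      f_\theta^{\pair{\lambda}{\gamma^\vee}}=D_\lambda(w_\theta)(\hy).
    \]
  \end{enumerate}
\end{theorem}

In particular, $f_\theta=1$ unless a multiple of~$\gamma$ is a root, as expected for skew-symmetrizable~$B$ in~\cite[Section~2.3]{Rea}.
For skew-symmetric~$B$ and dominant~$\lambda$, the coefficients of $\Phi_\theta(x^\lambda)$ are Euler characteristics of framed quiver moduli~\cite{Bri}, so these are Shapovalov norms as well.

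\begin{example}
  Let $n=2$ with $a_{12}\ne0$, and let $\theta(\alpha_2)=-\theta(\alpha_1)>0$.
  Then $w_\theta=1+[f_2,f_1]+\cdots$, and $\|[f_2,f_1]v_\lambda\|^2=-a_{21}\lambda_1-a_{12}\lambda_2$ for $\lambda=\lambda_1\omega_1+\lambda_2\omega_2$.
  Hence $f_\theta=1+\gcd(a_{12},a_{21})\,\hy_1\hy_2+\cdots$.
\end{example}

For the rest of this section let~$W$ be finite, with longest element~$\wo$.
Let $\Q=q_1\cdots q_\ell$ be the word $s_1\cdots s_n$ followed by the $c$-sorting word of~$\wo$.
A \emph{facet} of the subword complex is a set~$I$ of positions whose complement is a reduced word for~$\wo$.
Let $\pi_k(I)$ be the product of the letters $q_j$ with $j\le k$ and $j\notin I$.
The \emph{root function} and the \emph{weight function} are
\[
  \Root{I}{k}=\pi_{k-1}(I)\,\alpha_{q_k},\qquad \Weight{I}{k}=\pi_{k-1}(I)\,\omega_{q_k}.
\]

Positions correspond to the cluster variables of $\mathcal A(c)$, and facets to its seeds~\cite[Theorem~2.2]{CLS}.
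The seed of~$I$ has the $c$-vectors $\Root{I}{i}$ and the $g$-vectors $\Weight{I}{i}$ for $i\in I$, by~\cite{BS}.
When numbered by increasing position, it satisfies~\eqref{eq:sorted}, by~\cite[Theorem~6.40]{PS}.
We write $F^I_k$ for the $F$-polynomial of the variable at position~$k$ when the seed of~$I$ is taken as the initial seed.
It equals~$1$ for $k\in I$.

\begin{theorem}\label{thm:subword}
  Let $I=\{i_1<\dots<i_n\}$ be a facet, let $k\notin I$, and let~$p$ be the number of elements of~$I$ smaller than~$k$.
  Put
  \[
    \rho_j=\begin{cases}\phantom{-}\Root{I}{i_j}&\text{if }j\le p,\\ -\Root{I}{i_j}&\text{if }j>p,\end{cases}
    \qquad \mu=\Weight{I}{k}-\Root{I}{k}.
  \]
  Let $v_\mu\in V(\omega_{q_k})$ be a unit vector of the extremal weight~$\mu$.
  Then the coefficient of $y_1^{m_1}\cdots y_n^{m_n}$ in $F^I_k$ equals
  \[
    \big\|\,e_{\rho_p}^{(m_p)}\cdots e_{\rho_1}^{(m_1)}\ e_{\rho_n}^{(m_n)}\cdots e_{\rho_{p+1}}^{(m_{p+1})}\,v_\mu\big\|^2 .
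  \]
\end{theorem}

Thus one starts at position~$k$, runs once around~$\Q$ cyclically, and applies a divided power of a root vector at each element of~$I$.

\begin{corollary}\label{cor:finite}
  Keep the notation of Theorem~\ref{thm:subword}.
  \begin{enumerate}
    \item The map $m\mapsto\mu+\sum m_j\rho_j$ sends the Newton polytope of $F^I_k$ to a Coxeter matroid polytope.
    That is, the vertices of the image lie in $W\omega_{q_k}$ and its edges are parallel to roots.
    \item Let $\varphi\in\h$ satisfy $|\pair{\alpha}{\varphi}|<\pi$ for all roots~$\alpha$.
    Then $F^I_k(y)\neq0$ for all $y\in(\CC^*)^n$ with $\arg y_j=\pair{\rho_j}{\varphi}$ for every~$j$.
  \end{enumerate}
\end{corollary}

The polynomial $1+y_j$ shows that the bound~$\pi$ cannot be increased.

\begin{example}
  In type $A_3$ we have $\Q=s_1s_2s_3\,s_1s_2s_3s_1s_2s_1$.
  The facet $I=\{1,3,7\}$ has the roots $\alpha_1$, $\alpha_2+\alpha_3$ and $-\alpha_2$, and its quiver is an oriented triangle.
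  For $k=4$ we get $p=2$ and $\mu=\omega_1-\alpha_1-\alpha_2$.
  The nonzero vectors are $v_\mu$, $e_2v_\mu$ and $e_1e_2v_\mu$, so $F^I_4=1+y_3+y_1y_3$.

  In type $G_2$ with $a_{12}=-3$, take $I=\{1,2\}$ and $k=6$.
  Then $\mu=-3\alpha_1-\alpha_2$ in the adjoint representation.
  The vectors $e_2^{(m_2)}e_1^{(m_1)}v_\mu$ give
  \[
    F^I_6=(1+y_1)^3+3y_1^2y_2+2y_1^3y_2+y_1^3y_2^2 .
  \]
\end{example}

\section{Proof of Theorem~\ref{thm:scattering}}

We show that the wall-crossing automorphisms and the Shapovalov norms solve the same system of equations, and that this system has only one solution.

Fix a generic~$\theta$.
Let $\mathcal M^-$ and $\mathcal M^+$ consist of the series in $\RR[[y]]$ with constant term~$1$ whose other exponents~$\gamma$ satisfy $\theta(\gamma)<0$ and $\theta(\gamma)>0$, respectively.
Both are groups under multiplication.

\begin{lemma}\label{lem:unique}
  The system
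  \begin{equation}\label{eq:system}
    P_iQ_i=1+y_i\prod_{j<i}P_j^{-a_{ji}}\prod_{j>i}Q_j^{-a_{ji}}\qquad(1\le i\le n)
  \end{equation}
  has at most one solution with all $P_i\in\mathcal M^-$ and all $Q_i\in\mathcal M^+$.
\end{lemma}

\begin{proof}
  Compare the coefficients of $y^\gamma$ for $\gamma\neq0$.
  This expresses $[y^\gamma]P_i+[y^\gamma]Q_i$ through coefficients of smaller total degree.
  One of the two summands vanishes, and the sign of $\theta(\gamma)$ tells which.
  The claim follows by induction on the degree.
\end{proof}

Mutate the initial seed at $n,n-1,\dots,1$ in this order, and call the new variables $x_n^*,\dots,x_1^*$.
When we mutate at~$i$, row~$i$ of the exchange matrix is nonpositive and the $c$-vector is~$\alpha_i$.
The mutation therefore only changes the signs of this row, of column~$i$, and of this $c$-vector.
Hence $x_i^*$ has the $g$-vector $-\omega_i$, and
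\begin{equation}\label{eq:exchange}
  x_ix_i^*=1+y_i\prod_{j<i}x_j^{-a_{ji}}\prod_{j>i}(x_j^*)^{-a_{ji}}.
\end{equation}

\begin{lemma}\label{lem:cluster}
  We have $\Phi_\theta(x_i)=x_iP_i(\hy)$ and $\Phi_\theta(x_i^*)=x_i^{-1}Q_i(\hy)$ for a solution of~\eqref{eq:system} with $P_i\in\mathcal M^-$ and $Q_i\in\mathcal M^+$.
\end{lemma}

\begin{proof}
  A segment from a general point of the dominant chamber to~$\theta$ crosses a hyperplane $\gamma^\perp$ with $\gamma\in L^+$ only if $\theta(\gamma)<0$.
  By~(S1), each crossing multiplies every Laurent monomial by an element of $\mathcal M^-$ evaluated at~$\hy$.
  This property is stable under composition, which gives $P_i\in\mathcal M^-$.

  By~(S2) and the independence of the path, $\Phi_\theta(x_i^*)$ is the image of $x_i^{-1}$ along a segment from the antidominant chamber to~$\theta$.
  Such a segment crosses $\gamma^\perp$ only if $\theta(\gamma)>0$, which gives $Q_i\in\mathcal M^+$.

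  Finally, apply $\Phi_\theta$ to~\eqref{eq:exchange}.
  Since $y_i\prod_{j<i}x_j^{-a_{ji}}\prod_{j>i}x_j^{a_{ji}}=\hy_i$, the result is~\eqref{eq:system} evaluated at~$\hy$.
\end{proof}

For $v,v'$ in the product of the weight spaces of $V(\lambda)$, put
\[
  (v,v')_y=\sum_{\gamma\in L^+}(v_{\lambda-\gamma},v'_{\lambda-\gamma})\,y^\gamma ,
\]
so that $D_\lambda(a)=(av_\lambda,av_\lambda)_y$.
The second part of the next lemma is the Gram determinant form of~\cite[Theorem~1.17]{FZ99}.

\begin{lemma}\label{lem:gram}
  Let $a\in\widehat N^-$.
  \begin{enumerate}
    \item We have $D_{\lambda+\mu}(a)=D_\lambda(a)D_\mu(a)$ for all $\lambda,\mu\in P$.
    \item For $v=v_{\omega_i}$ and $v'=\exp(f_i)v$, we have
    \[
      (av,av)_y\,(av',av')_y-(av,av')_y^2=y_i\prod_{j\ne i}D_{\omega_j}(a)^{-a_{ji}}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  The product form on $V(\lambda)\otimes V(\mu)$ again makes $X^\dagger$ adjoint to~$X$, and~$a$ acts diagonally.
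  Let~$z$ be a weight vector of this tensor product that is killed by all~$e_j$.
  Let $\nu\in P$ agree with the weight of~$z$ on the simple coroots.
  For a polynomial~$X$ in the~$f_j$, commuting the $e_j$ to the right in $X^\dagger X$ gives
  \[
    \|Xz\|^2=\|z\|^2\,\|Xv_\nu\|^2 .
  \]
  Applied to $z=v_\lambda\otimes v_\mu$ and to the homogeneous components of~$a$, this proves~(1).

  For~(2), note that $v'=v+f_iv$ and take
  \[
    z=v\otimes v'-v'\otimes v=v\otimes f_iv-f_iv\otimes v .
  \]
  This vector is killed by all~$e_j$ and has $\|z\|^2=2$.
  Its weight is $2\omega_i-\alpha_i$, so that $\nu=-\sum_{j\ne i}a_{ji}\omega_j$.
  With weights measured from $2\omega_i$, we get $(az,az)_y=2y_iD_\nu(a)$.
  Expanding $az=av\otimes av'-av'\otimes av$ shows that $(az,az)_y$ is also twice the left-hand side of~(2).
  Now apply~(1) to $D_\nu(a)$.
\end{proof}

\begin{proposition}\label{prop:key}
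  Let $a\in\widehat N^-$ and $b=a\exp(f_n)\cdots\exp(f_1)$.
  Assume for all~$i$ and all $\gamma\ne0$ that
  \[
    (av_{\omega_i})_{\omega_i-\gamma}\ne0\ \Rightarrow\ \theta(\gamma)<0,\qquad
    (bv_{\omega_i})_{\omega_i-\gamma}\ne0\ \Rightarrow\ \theta(\gamma)>0 .
  \]
  Then, for all $\lambda\in P$,
  \[
    \Phi_\theta(x^\lambda)=x^\lambda D_\lambda(a)(\hy),\qquad
    \Phi_\theta\big((x^*)^\lambda\big)=x^{-\lambda}D_\lambda(b)(\hy).
  \]
\end{proposition}

\begin{proof}
  Put $P_i=D_{\omega_i}(a)\in\mathcal M^-$ and $Q_i=D_{\omega_i}(b)\in\mathcal M^+$.
  Fix~$i$, and let $a'=a\exp(f_n)\cdots\exp(f_{i+1})$.
  Since $f_kv_{\omega_j}=0$ for $k\ne j$, we have
  \[
    a'v_{\omega_j}=av_{\omega_j}\ \ (j\le i),\qquad
    a'v_{\omega_j}=bv_{\omega_j}\ \ (j>i),\qquad
    a'\exp(f_i)v_{\omega_i}=bv_{\omega_i}.
  \]
  By assumption, $\omega_i$ is the only weight that occurs in both $av_{\omega_i}$ and $bv_{\omega_i}$.
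  Therefore $(av_{\omega_i},bv_{\omega_i})_y=1$, and Lemma~\ref{lem:gram}(2) for~$a'$ is exactly the $i$-th equation of~\eqref{eq:system}.
  Lemmas~\ref{lem:unique} and~\ref{lem:cluster} now give the claim for $\lambda=\omega_i$.
  Lemma~\ref{lem:gram}(1) extends it to all $\lambda\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
  For generic~$\theta$ we have $w_\theta=1$.
  Proposition~\ref{prop:key} then applies to $a_\theta$ and $b_\theta$, and gives~(1).

  For~(2), work modulo all terms above a fixed degree.
  Choose generic points $\theta_+$ and $\theta_-$ sufficiently close to~$\theta$, with $\theta_+(\gamma)>0>\theta_-(\gamma)$.
  Then $b_{\theta_+}\equiv w_\theta b_\theta$ and $b_{\theta_-}\equiv b_\theta$.
  Moreover, $\Phi_{\theta_-}\equiv\tau\circ\Phi_{\theta_+}$, where $\tau(x^\lambda)=x^\lambda f_\theta^{\pair{\lambda}{\gamma^\vee}}$.
  The second formula of Proposition~\ref{prop:key} yields
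  \[
    x^{-\lambda}D_\lambda(b_\theta)(\hy)\equiv\tau\big(x^{-\lambda}D_\lambda(w_\theta b_\theta)(\hy)\big).
  \]
  The form~$\theta$ is nonnegative on all exponents of~$y$ involved, and we keep the terms on which it vanishes.
  As $\tau$ fixes $\hy^\gamma$, this leaves $1\equiv f_\theta^{-\pair{\lambda}{\gamma^\vee}}D_\lambda(w_\theta)(\hy)$.
  Since the degree was arbitrary, (2) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

To apply Proposition~\ref{prop:key} in the cone of a seed, we need to know the vectors $av_\lambda$ and $bv_\lambda$ explicitly.
We first collect two facts about $c$-vectors.

\begin{lemma}\label{lem:commute}
  Let $\beta\ne\gamma$ be $c$-vectors of one seed.
  If $\pair{\gamma}{\beta^\vee}\ge0$, then $[e_\beta,e_\gamma]=0$.
  If $\pair{\gamma}{\beta^\vee}\le0$, then $[e_\beta^\dagger,e_\gamma]=0$.
\end{lemma}

\begin{proof}
  Put $\delta=\gamma+\beta$ in the first case and $\delta=\gamma-\beta$ in the second.
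  It suffices to show that the nonzero vector~$\delta$ is not a root.
  By~\eqref{eq:euler}, we have $\chi(\delta,\delta)\ge\chi(\beta,\beta)+\chi(\gamma,\gamma)>0$.
  If $\delta$ were a root, it would thus be real, with coroot
  \[
    \delta^\vee=\frac{\chi(\gamma,\gamma)\gamma^\vee\pm\chi(\beta,\beta)\beta^\vee}{\chi(\delta,\delta)}.
  \]
  The coefficient of $\gamma^\vee$ lies strictly between $0$ and~$1$.
  This is impossible, since $\beta^\vee$ and $\gamma^\vee$ belong to a basis of the coroot lattice.
\end{proof}

For distinct $c$-vectors of one seed, write $\gamma\to\delta$ if $\chi(\gamma,\delta)\neq0$.
The sorted numberings are the linear extensions of this relation, which is therefore acyclic.
The following lemma is the numerical form of the noncrossing mutation of~\cite{ST}.

\begin{lemma}\label{lem:mutation}
  Let $\beta$ be a positive $c$-vector of~$t$, and let $t'$ be the mutation of~$t$ at~$\beta$.
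  Then the $c$-vectors of $t$ and $t'$ can be sorted as
  \[
    (\Gamma_1,\ \beta,\ \Gamma_2,\ \Gamma_3)\qquad\text{and}\qquad(\Gamma_1,\ s_\beta\Gamma_2,\ -\beta,\ \Gamma_3),
  \]
  for lists $\Gamma_1,\Gamma_2,\Gamma_3$ such that $\pair{\gamma}{\beta^\vee}\le0$ for $\gamma$ in $\Gamma_1$ or $\Gamma_2$, and $\pair{\gamma}{\beta^\vee}\ge0$ for $\gamma$ in~$\Gamma_3$.
\end{lemma}

\begin{proof}
  Start with a numbering as in Theorem~\ref{thm:ST}, and let $\Gamma_1$ be the list of $c$-vectors before~$\beta$.
  These are positive, so they pair nonpositively with~$\beta^\vee$.
  The mutation replaces $\beta$ by $-\beta$, and any other $c$-vector $\gamma$ by $\gamma+\max(0,\pair{B\gamma}{\beta^\vee})\beta$.
  By~\eqref{eq:sorted}, it applies $s_\beta$ to those $\gamma$ after~$\beta$ with $\pair{\gamma}{\beta^\vee}<0$, and fixes the rest.

  Suppose that the $c$-vectors after~$\beta$ contain a chain $\gamma_0\to\dots\to\gamma_r$ with
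  \[
    \pair{\gamma_0}{\beta^\vee}>0>\pair{\gamma_r}{\beta^\vee}.
  \]
  In a shortest such chain the inner terms are orthogonal to~$\beta$.
  Then $\gamma_0,\dots,\gamma_{r-1}$ and $s_\beta\gamma_r$ are $c$-vectors of~$t'$.
  Using $\chi(\gamma_j,\beta)=0$ for all~$j$, we find that the three numbers
  \begin{align*}
    \chi(-\beta,\gamma_0)&=-\pair{\gamma_0}{\beta^\vee}\chi(\beta,\beta),\\
    \chi(\gamma_{r-1},s_\beta\gamma_r)&=\chi(\gamma_{r-1},\gamma_r),\\
    \chi(s_\beta\gamma_r,-\beta)&=\pair{\gamma_r}{\beta^\vee}\chi(\beta,\beta)
  \end{align*}
  are nonzero.
  This gives a cycle $-\beta\to\gamma_0\to\dots\to\gamma_{r-1}\to s_\beta\gamma_r\to-\beta$ in~$t'$, contradicting Theorem~\ref{thm:ST}.

  Among the $c$-vectors after~$\beta$, let $\Gamma_3$ consist of those that pair positively with $\beta^\vee$ and those that can be reached from these by a chain.
  Let $\Gamma_2$ consist of the others, and keep the given order within both lists.
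  No arrow leads from $\Gamma_3$ to $\Gamma_2$, so the first sequence is sorted.
  By the previous paragraph the signs are as claimed, and the second sequence lists the $c$-vectors of~$t'$.

  For $\gamma$ in~$\Gamma_2$, we have $\chi(\gamma,\beta)=0$ and hence $\chi(\beta,s_\beta\gamma)=0$ by~\eqref{eq:euler}.
  It follows that $\chi(s_\beta\delta,s_\beta\gamma)=\chi(\delta,\gamma)$ for $\gamma,\delta$ in~$\Gamma_2$.
  The remaining conditions for the second sequence to be sorted involve $\Gamma_1$ or $\Gamma_3$, and hold by bilinearity.
\end{proof}

For dominant~$\lambda$, all root vectors act locally nilpotently on $V(\lambda)$.
We may thus work in the group generated by the operators $\exp(\pm e_\beta)$ on the direct sum of these modules.
On this group, $\dagger$ is the adjoint for the Shapovalov form.
Let $N^-$ be the subgroup generated by the $\exp(\pm e_\beta)$ with $\beta$ negative.
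Each element of $N^-$ is induced by an element of $\widehat N^-$.

For a seed~$t$ with a sorted numbering and a choice of root vectors, put
\[
  U_t=\exp(e_{\beta_1})\cdots\exp(e_{\beta_n}),\qquad U=\exp(e_1)\cdots\exp(e_n).
\]
Any two sorted numberings are connected by swaps of adjacent orthogonal roots.
By Lemma~\ref{lem:commute}, they give the same~$U_t$.

\begin{proposition}\label{prop:congruence}
  For every seed~$t$, the signs of the root vectors can be chosen so that $U_t=aUa^\dagger$ for some $a\in N^-$.
\end{proposition}

\begin{proof}
  This holds for the initial seed with $a=1$.
  It thus suffices to show that it holds for~$t$ if and only if it holds for~$t'$, in the situation of Lemma~\ref{lem:mutation}.

  Choose root vectors for~$t$ and put
  \[
    X=\exp(e_\beta),\qquad Y=\exp(-e_\beta^\dagger),\qquad \bar s=XYX=YXY .
  \]
  Then $Y\in N^-$, $Y^\dagger=X^{-1}$ and $\bar s^\dagger=\bar s^{-1}$.
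  The element $\bar s$ is the usual lift of~$s_\beta$, so $\bar se_\gamma\bar s^{-1}$ is a root vector for $s_\beta\gamma$.
  For~$t'$, we take these root vectors on $s_\beta\Gamma_2$, take $-e_\beta^\dagger$ for $-\beta$, and keep those of $\Gamma_1$ and~$\Gamma_3$.
  Every choice of root vectors for~$t'$ arises in this way.

  Let $\Pi_j$ be the ordered product of the $\exp(e_\gamma)$ over~$\Gamma_j$, so that $U_t=\Pi_1X\Pi_2\Pi_3$.
  By Lemma~\ref{lem:commute}, $Y$ commutes with $\Pi_1$ and $\Pi_2$, and $X$ commutes with~$\Pi_3$.
  Using $YX=\bar sY^{-1}$ and $\bar sY^{-1}X^{-1}=Y$, we obtain
  \begin{align*}
    YU_tY^\dagger&=\Pi_1\,YX\,\Pi_2\,X^{-1}\,\Pi_3\\
      &=\Pi_1\,\bar s\,\Pi_2\,Y^{-1}X^{-1}\,\Pi_3\\
      &=\Pi_1\,(\bar s\,\Pi_2\,\bar s^{-1})\,Y\,\Pi_3=U_{t'} .
  \end{align*}
  This proves the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take~$a$ as in Proposition~\ref{prop:congruence}, and let
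  \[
    b=aU^\dagger=a\exp(f_n)\cdots\exp(f_1).
  \]
  For dominant~$\lambda$, the operator $a^\dagger$ fixes~$v_\lambda$.
  Since $U$ fixes $v_\lambda$ as well, we get
  \begin{equation}\label{eq:vectors}
  \begin{aligned}
    av_\lambda&=U_tv_\lambda=\sum_{m\in\NN^n}e_{\beta_1}^{(m_1)}\cdots e_{\beta_n}^{(m_n)}v_\lambda,\\
    bv_\lambda&=U_t^\dagger v_\lambda=\sum_{m\in\NN^n}\pm\,e_{-\beta_n}^{(m_n)}\cdots e_{-\beta_1}^{(m_1)}v_\lambda .
  \end{aligned}
  \end{equation}
  Both sums are finite.
  Their terms have the weights $\lambda-\gamma(m)$ and $\lambda+\gamma(m)$, respectively, and distinct~$m$ give distinct weights.

  Let $\theta\in C_t$ be generic.
  By~\eqref{eq:duality} we have $\theta(\beta_i)>0$ for all~$i$, and hence $\theta(\gamma(m))<0$ for $m\ne0$.
  So Proposition~\ref{prop:key} applies, and for dominant~$\lambda$ it gives
  \begin{equation}\label{eq:transition}
    \Phi_\theta(x^\lambda)=x^\lambda\sum_{m\in\NN^n}N^t_\lambda(m)\,\hy^{\gamma(m)} .
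  \end{equation}
  Extend $\Phi_\theta$ to the fraction field.
  By~(S2) and~\eqref{eq:duality},
  \begin{equation}\label{eq:monomials}
    \Phi_\theta(u_i)=x^{g_i},\qquad \Phi_\theta(\hy_{t,j})=\hy^{\beta_j},\qquad \lambda=\sum_i\pair{\lambda}{\beta_i^\vee}g_i .
  \end{equation}
  Applying $\Phi_\theta^{-1}$ to~\eqref{eq:transition} now proves~\eqref{it:forward}.

  The coefficients of $x^{-\lambda}\Phi_\theta(x^\lambda)=\prod_iP_i(\hy)^{\pair{\lambda}{\alpha_i^\vee}}$ are polynomials in~$\lambda$, and so are the $N^t_\lambda(m)$.
  The dominant weights are Zariski dense, so~\eqref{eq:transition} holds for all $\lambda\in P$ as an identity of power series.

  To invert it, let $\CT\colon\RR[x^{\pm1}][[y]]\to\RR[[y]]$ extract the coefficient of~$x^0$.
  Crossing a wall in $\gamma^\perp$ preserves $\CT$.
  Indeed, it fixes $x^\lambda$ if $\pair{\lambda}{\gamma^\vee}=0$.
  Otherwise $\lambda+kB\gamma\ne0$ for all~$k$, because $\pair{B\gamma}{\gamma^\vee}=0$, and then $\CT$ vanishes on $x^\lambda$ and on its image.
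  Hence $\CT\circ\,\Phi_\theta=\CT$.

  Now let $u=x^gF_g(\hy)$ be a cluster monomial of~$t$, so that $\Phi_\theta(u)=x^g$.
  For $\gamma\in L^+$ and $\lambda=-g-B\gamma$, we get
  \[
    [y^\gamma]F_g=[y^\gamma]\CT(x^\lambda u)=[y^\gamma]\CT\big(\Phi_\theta(x^\lambda)\,x^g\big).
  \]
  By~\eqref{eq:transition}, the right-hand side equals $N^t_\lambda(m)$ if $\gamma=\gamma(m)$ for some $m\in\NN^n$, and vanishes otherwise.
  This proves~\eqref{it:backward}.
\end{proof}

The second line of~\eqref{eq:vectors} gives the version of the theorem that we need in finite type.

\begin{corollary}\label{cor:star}
  Let $t$ be a seed with a sorted numbering.
  When $t$ is taken as the initial seed, the variable $x_j^*$ has the $F$-polynomial
  \[
    \sum_{m\in\NN^n}\big\|\,e_{-\beta_n}^{(m_n)}\cdots e_{-\beta_1}^{(m_1)}v_{\omega_j}\big\|^2\ y_1^{m_1}\cdots y_n^{m_n}.
  \]
\end{corollary}

\begin{proof}
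  Call the displayed polynomial~$G$, and the $F$-polynomial~$F$.
  By Proposition~\ref{prop:key}, \eqref{eq:vectors} and~\eqref{eq:monomials}, the variable $x_j^*$ is $G(\hy_t)$ times a Laurent monomial in the $u_i$ and~$y_i$.
  By~\cite[Corollary~6.3]{FZ07}, the same holds with $F$ in place of~$G$.
  The $\hy_{t,i}$ are algebraically independent monomials, so $F/G$ is a Laurent monomial.
  No variable divides~$F$ \cite[Proposition~5.2]{FZ07}, and $G$ has constant term~$1$.
  Thus $F=G$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:subword} and Corollary~\ref{cor:finite}}

Let $W$ be finite.
We rotate the word until the given cluster variable becomes one of the~$x_j^*$.

Write $s^*=\wo s\wo$ for a simple reflection~$s$.
Deleting the first letter~$s$ of~$\Q$ and appending $s^*$ gives, up to commutations, the analogous word for the Coxeter element~$scs$.
The cyclic shift of positions identifies the facets of the two words, see~\cite[Sections~3 and~4]{CLS}.
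Commutations preserve the root and weight functions, and they interchange only orthogonal roots of a facet.
So they do not affect~\eqref{eq:sorted}.

\begin{proof}[Proof of Theorem~\ref{thm:subword}]
  Rotating $k$ times gives the word
  \[
    \Q'=q_{k+1}\cdots q_\ell\,q_1^*\cdots q_k^*,
  \]
  which belongs, up to commutations, to a Coxeter element~$c'$.
  We label the positions of $\Q'$ by the positions of~$\Q$ that they come from.
  Let $J$ be any facet.
  Its complement has the product~$\wo$, and $\alpha_{s^*}=-\wo\alpha_s$.
  The root function of~$\Q'$ is therefore
  \begin{equation}\label{eq:rotation}
    {\sf r}'(J,i)=\begin{cases}\phantom{-}\pi_k(J)^{-1}\,\Root{J}{i}&\text{if }i>k,\\ -\pi_k(J)^{-1}\,\Root{J}{i}&\text{if }i\le k.\end{cases}
  \end{equation}
  Two positions change their relative order exactly when one of the two roots changes its sign in~\eqref{eq:rotation} and the other does not.
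  By~\eqref{eq:sorted}, every facet thus has the same exchange matrix for $\Q$ and for~$\Q'$.
  An $F$-polynomial depends only on the initial exchange matrix and on a mutation sequence.
  So we may compute $F^I_k$ in $\mathcal A(c')$.

  The position~$k$ is the last one of~$\Q'$.
  Evaluating the weight function on a facet that contains it, we find that its variable has the $g$-vector $\wo\omega_{q_k^*}=-\omega_{q_k}$.
  Cluster variables are determined by their $g$-vectors by~(S2), so this variable is $x^*_{q_k}$.

  Put $w=\pi_k(I)$.
  By~\eqref{eq:rotation}, the sorted $c$-vectors of~$I$ in $\mathcal A(c')$ are
  \[
    -w^{-1}\rho_{p+1},\ \dots,\ -w^{-1}\rho_n,\ -w^{-1}\rho_1,\ \dots,\ -w^{-1}\rho_p .
  \]
  Insert them into Corollary~\ref{cor:star}, and apply a lift of~$w$ that is a product of elements~$\bar s$ as in the proof of Proposition~\ref{prop:congruence}.
  This lift is an isometry and conjugates root vectors to root vectors.
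  It sends $v_{\omega_{q_k}}$ to $\pm v_\mu$, because $w\omega_{q_k}=\Weight{I}{k}-\Root{I}{k}$ for $k\notin I$.
  The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
  Let $G_\CC$ be the simply connected group with Lie algebra $\g\otimes\CC$, and let $G$ be its connected subgroup with Lie algebra~$\g$.
  Put $\omega=\omega_{q_k}$ and
  \[
    z=\exp(e_{\rho_p})\cdots\exp(e_{\rho_1})\exp(e_{\rho_n})\cdots\exp(e_{\rho_{p+1}})\,v_\mu .
  \]
  Up to sign, $z$ lies in the orbit $Gv_\omega$.
  By Theorem~\ref{thm:subword}, the coefficient of $y^m$ in $F^I_k$ is the squared length of the component of~$z$ of weight $\mu+\sum m_j\rho_j$.

  Since the form is positive definite, the image of the Newton polytope is the convex hull of the weights that occur in~$z$.
  For a vector in the orbit of~$v_\omega$, this polytope has its vertices in $W\omega$ and its edges parallel to roots, by the theorem of I.~M.~Gelfand and V.~V.~Serganova~\cite{GS}.
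  This proves~(1).

  For~(2), extend the form complex bilinearly.
  Let $K_\CC$, $H_\CC$ and $N_\CC$ be the connected complex subgroups of $G_\CC$ that correspond to $\{X\in\g:X^\dagger=-X\}$, to~$\h$, and to the positive roots.
  Then $K_\CC$ preserves the form.
  We use the theorem of A.~Huckleberry~\cite{Huc} and T.~Matsuki~\cite{Mat} that the complex crown lies in the complexified Iwasawa cell.
  It states that
  \[
    \exp(i\psi)\,G\subseteq K_\CC H_\CC N_\CC
  \]
  for all $\psi\in\h$ with $|\pair{\alpha}{\psi}|<\pi/2$ for every root~$\alpha$.

  Choose $\eta\in\h$ with $\pair{\rho_j}{\eta}=\log|y_j|$ for all~$j$, and put $z'=\exp(i\varphi/2)\exp(\eta/2)\,z$.
  Then
  \[
    (z',z')=e^{\pair{\mu}{\eta+i\varphi}}\,F^I_k(y).
  \]
  By the quoted theorem, $z'$ is a nonzero multiple of $\kappa v_\omega$ for some $\kappa\in K_\CC$.
  Since $(\kappa v_\omega,\kappa v_\omega)=1$, we conclude that $F^I_k(y)\ne0$.
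\end{proof}

\end{document}
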